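\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}
\title{Vortex states of a rapidly rotating Bose-Einstein condensate
in a noncircular bucket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, within Gross-Pitaevskii theory, how vortices leave a condensate
pressed against the smooth wall of a rotating bucket that need not be
circular. The vortices fill an explicit band, which closes when
$\Omega h^2\simeq3\ln(h/\xi)$, where $h$ is the thickness of the fluid layer
and $\xi$ the healing length. The saturation of the core size and the giant
vortex depend on circular symmetry. In an elliptical bucket the fraction of
the fluid occupied by cores falls, up to a logarithm, as $\Omega^{-1/5}$, and
the critical speed grows with the coupling as $g^{4/3}(\ln g)^{-5/3}$ instead
of $g/\ln g$. We also find how large a deformation of the wall a giant vortex
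can survive.
\end{abstract}
\maketitle

A rapidly rotating Bose-Einstein condensate held by hard walls is thrown
outward into a thin layer, and its vortices must fit inside this layer. Here
we ask how they are arranged, and at what speed they leave, in a container of
general shape. For a circular bucket Fischer and Baym \cite{FB} found
variationally that, once a central hole opens, the cores occupy a fraction of
the fluid that is independent of the rotation speed $\Omega$, and that the
lattice finally gives way to a giant vortex. The hole and the lattice energy
were later derived rigorously \cite{CRDY,CY}. Correggi, Rougerie, and Yngvason
\cite{CRY} proved that the bulk is free of vortices above three times the speed
estimated in \cite{FB}, and Rougerie \cite{R} showed that a ring of vortices
appears just below this threshold. There are extensions to Dirichlet walls
\cite{CPRY} and soft traps \cite{CD}, and a recent numerical phase diagram
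\cite{PK}. All of this work assumes an axially symmetric container. Even for
the circle, Ref.~\cite{R} left open the distribution of vortices at a finite
fraction of the critical speed.

We treat smooth star-shaped buckets, at all speeds for which the layer is thin
compared with the bucket and thick compared with the healing length. We find
that each radial slice of the layer behaves independently. A thick slice
contains a band of vortices, whose edges and density we give explicitly, and a
thin slice contains none. When the band closes in the thickest slice, the
ground state has no zeros left in the bulk. In a noncircular bucket the fluid
has by then collected into lenses at the points farthest from the axis, and no
giant vortex forms. For the circle our theorem recovers the threshold of
\cite{CRY,R,CPRY} and supplies the missing distribution.

We take zero temperature and straight vortex lines, and set to unity $\hbar$,
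the atomic mass, and the largest distance from the axis to the wall. A ground
state is any minimizer, with $\int|\psi|^2=1$, of
\begin{equation}
E'=\frac12\int_D\left[|(\nabla-i{\bm\Omega}\times{\bm r})\psi|^2
-\Omega^2r^2|\psi|^2+g|\psi|^4\right].
\label{E}
\end{equation}
Here $g=4\pi a_s$ times the number of atoms per unit height, and
$D=\{r<R(\theta)\}$ with $R$ smooth and positive. At the wall we either impose
$\psi=0$ or leave $\psi$ free, as in \cite{CRY}. We assume that the measure
$\Theta(t)$ of the set of angles with $1-R^2<t$ obeys
$\Theta(2t)\le C_0\Theta(t)$. This holds for every real-analytic wall. The
positive constants $c,C$ below depend on the wall only through $C_0$,
$\min R$, and $\max|R''|$, so the wall may vary with $g$.

The Thomas-Fermi density is $n_{\rm TF}=\Omega^2(r^2-R_h^2)_+/2g$, with $R_h$
fixed by normalization in $D$. The layer has maximal thickness
$h=(1-R_h^2)/2$, maximal density $n_0=\Omega^2h/g$, and healing length
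$\xi=(2gn_0)^{-1/2}$. In the coordinates
\begin{equation}
x=-\theta/h,\qquad y=(r^2-R_h^2)/2h,
\end{equation}
the wall is a graph $y=\tau(x)\le1$ and $n_{\rm TF}=n_0y_+$. We write
$W_\eta=\{\eta<y<\tau-\eta\}$ for the bulk of the layer $W=W_0$, and put
\begin{gather}
\kappa^2=\Omega^2h^3=h^2/2\xi^2,\quad b=2\Omega h^2,\quad\zeta=b/\kappa^2,
\nonumber\\
a=(1+b)^{-1/2},\quad L=\ln(\kappa a),\quad\lambda=L/b,\nonumber\\
M=\int_Wy\,dx\,dy=g/\kappa^2 .
\end{gather}
In units of $h$ the core radius is of order $1/\kappa$ and the lattice spacing
of order $a$. Thus $\zeta$ measures the ratio of core area to cell area, and
$M$ the length of the layer.

Our limit is $h\to0$, $\kappa\to\infty$, that is, $\xi\ll h\ll1$. Since
$b=2\kappa\sqrt h$, we have $\frac12\ln\kappa\le L\le\ln\kappa$. From
$\tau\le1$ and $|\tau''|\le Ch$ we get $|\tau'|\le C\sqrt h$ wherever
$\tau>-4$, and $c/\sqrt h\le M\le\pi/h$. By the assumption on $\Theta$, the
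set $\{\tau>-k\}$ has length at most $C(1+k)^CM$ for $k\ge0$, and
$\{\tau>1-\eta\}$ has length at least $c_\eta M$.

Let $\sqrt{n_0}f$ be the positive minimizer of (\ref{E}) with
${\bm\Omega}\times{\bm r}$ deleted from the first term, and $\hat E$ its
energy. Write $\psi=\sqrt{n_0}\,\phi$ and $\phi=fu$. For a vector field $V$
define $\nabla_V=\nabla-iV$ and
\begin{gather}
j_V={\rm Im}(\bar u\nabla_Vu),\qquad\omega_V=\curl(j_V+V),\nonumber\\
e_V=f^2|\nabla_Vu|^2+\kappa^2f^4(1-|u|^2)^2 .
\end{gather}
The rotation corresponds to $A=(-A_0-by,0)$ with $A_0=\Omega hR_h^2$, and
$\omega_A$ is the vorticity. Integration by parts \cite{LM} gives exactly
\begin{equation}
E'=\hat E+\tfrac12n_0F,\qquad F=\int e_A\,dx\,dy .
\label{split}
\end{equation}
In $F$ the squares of the $x$ and $y$ derivatives carry factors $r^{-2}$ and
$r^2$, which are $1+O(h)$ for $|y|<3$. Elsewhere $e_V$ is understood without
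them.

The mean phase gradient will turn out to be $V=(-A_0-bv,0)$, where $v$ is the
following function of $y$ and $\tau$. Let $y_1=(3\lambda/2)^{1/2}$. In a thin
slice, $\tau\le2y_1$, we set $v=2\tau_+/3$. In a thick slice, $\tau>2y_1$, we
set
\begin{equation}
v=y+\lambda/2y,\qquad y_1\le y\le y_2,
\label{v}
\end{equation}
and continue $v$ by constants on both sides. Here $y_2$ is the root in
$(\tau/2,\tau)$ of
\begin{equation}
3\lambda(\tau^2+y_2^2)=2y_2(\tau-y_2)^2(2\tau+y_2).
\label{root}
\end{equation}
We call the region $y_1<y<y_2$ the band.

Our theorem is that, for each fixed small $\eta>0$, every ground state has
three properties in the above limit.

(i) If $b\ge L$, then $F=F_*+o(bLM)$, where
\begin{equation}
F_*=b^2\int_Wy\left[(v-y)^2+\lambda\,\partial_yv\right]
\label{Fstar}
\end{equation}
is of order $bLM$ \cite{density}. For any $\sigma$ supported in $W_\eta$ and
bounded together with its first two derivatives,
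\begin{equation}
\int\sigma\,\omega_A=b\int\sigma\,\partial_yv+o(bM).
\label{vort}
\end{equation}
In physical units the vortex density is therefore
$(\Omega/\pi)(1-\lambda/2y^2)$ in the band and zero outside it.

(ii) If $b\ge6(1+\eta)L$, then $W_{1/10}$ contains contours of positive
winding number, and hence zeros of $\psi$. The fraction of $W_{1/10}$ covered
by the cores $\{|u|<1/2\}$ lies between $c_\eta\zeta$ and $C\zeta L$.

(iii) If $b\le6(1-\eta)L$, then $|\psi|^2/n_{\rm TF}\to1$ uniformly on
$W_\eta$. In particular $\psi$ has no zeros there.

We begin the proof with the density. With $\Delta$ the Laplacian in units of
$h$, we have $\Delta f=2\kappa^2(f^2-y-\mu)f$. Let $d=\kappa^{-2/3}$ and
$P=d\ln(1+e^{1+(y+\mu)/d})$. Then $P\ge y+\mu+d$, $0\le P'\le P/d$, and
$P''\le P/d^2$, so that
\[
\Delta\sqrt P\le2\sqrt P/d^2\le2\kappa^2(P-y-\mu)\sqrt P .
\]
As $\sqrt P$ increases outward at the wall, it is a supersolution for either
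boundary condition, and $f^2\le P$ by comparison \cite{BO}. Next take a disc
of radius $\rho=\frac12\min(d,\tau-y)$ about a point with $|y|<3$. Its lowest
Dirichlet eigenfunction is a subsolution when scaled to have squared maximum
$y+\mu-C\rho-C/(\kappa\rho)^2$, if this number is positive. Were $\mu$ a large
multiple of $d$, the resulting lower bound would give $\int f^2>M$. Were
$\mu<-2d$, the upper bound would give $\int f^2\le(1-cd+Cd^2)M<M$. Hence
$|\mu|\le Cd$ and
\begin{equation}
y-Cd-\frac{C}{\kappa^2(\tau-y)^2}\le f^2\le y_++Cd\,e^{\min(y,0)/d}.
\label{f}
\end{equation}
With $s=L^{-5}$ it follows that $f^2=y[1+O(d/s)]$ on $W_s$. The mass in
$y<-1/2$ is smaller than $M$ by every power of $\kappa$; we call such terms
negligible.

A ground state has its own chemical potential $\mu'$, and $u$, which is $C^1$
up to the wall by Hopf's lemma, obeys
\begin{equation}
\nabla_A\!\cdot(f^2\nabla_Au)=2\kappa^2f^2(|\phi|^2-f^2+\mu-\mu')u .
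\label{EL}
\end{equation}
The trial states below give $F\le C(b+L)LM$. Multiplying (\ref{EL}) by
$\bar u$ and integrating, we get $|\mu'-\mu|\le C(F/M)^{1/2}/\kappa$. By
Kato's inequality $|\phi|^2\le P$ with $\mu'$ in place of $\mu$. Thus
$|\phi|\le C$ always, and when $b\le6L$ the upper bound in (\ref{f}) holds for
$|\phi|^2$ too.

We shall use two identities, valid for any fields $V,V'$:
\begin{gather}
e_{V'}=e_V+2f^2(V-V')\cdot j_V+|V-V'|^2|\phi|^2,\label{id1}\\
\omega_{V'}-\omega_V=\curl[(V'-V)(1-|u|^2)].\label{id2}
\end{gather}
We also need the cost of normalizing a bounded trial state of mass
$M+\delta M$, with $|\delta M|\le M/2$. If $K$ and $U$ are the gradient and
quartic parts of $F$, expanding the square shows that the cost is at most
\begin{equation}
Cq\left(K/\kappa+\sqrt{MU}+qM\right),\qquad q=\kappa|\delta M|/M .
\label{norm}
\end{equation}

The profile $v$ enters through the stream function
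$\Xi=2\int_0^yy'(v-y')\,dy'$. In a thin slice
$\Xi=\frac23y^2(\tau-y)\le\tau^2y/6\le\lambda y$. In a thick slice
$\Xi=\lambda y-\frac23y(y-y_1)^2$ below the band and $\Xi=\lambda y$ within
it. Above the band $v\le4y_2/3$, so $\Xi$ is concave there and tangent to
$\lambda y$ at $y_2$. Equation (\ref{root}) is the condition $\Xi(\tau)=0$. As
a function of $y_2$, $\Xi(\tau)$ has derivative
$(1-\lambda/2y_2^2)(\tau^2-y_2^2)>0$ and changes sign between $\tau/2$ and
$\tau$, so the root exists and is unique. From (\ref{root}) we get
$\tau-y_2\le y_1$, and by implicit differentiation
$0\le\partial_\tau y_2\le3$ and $0\le\partial_\tau v\le2$. Hence $V$ is
Lipschitz, $\Xi$ vanishes on $\partial W$, and in $W$
\begin{gather}
0\le\Xi\le\lambda y,\qquad\Xi\,\partial_yv=\lambda y\,\partial_yv,\nonumber\\
|v-y|\le C\sqrt\lambda,\qquad
|\partial_y\Xi|+|\partial_\tau\Xi|\le C\sqrt\lambda\,y .
\label{Xi}
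\end{gather}

Let $\chi$ be a cutoff equal to one on $W_{2s}$ and zero outside $W_s$, with
$|\nabla\chi|\le C/s$. By (\ref{Xi}), $|\nabla(\chi\Xi)|\le C\sqrt\lambda\,y$.
With $\nabla^\perp=(-\partial_y,\partial_x)$ we have
$2y(V-A)=b\nabla^\perp\Xi-(0,b\,\partial_x\Xi)$. Therefore
\begin{multline}
|2f^2(V-A)-b\nabla^\perp(\chi\Xi)|\\
\le C\sqrt{bL}\,f^2\times
\begin{cases}d/s+\sqrt h&\text{on }W_{2s},\\ 1&\text{on }W.\end{cases}
\label{mis}
\end{multline}
When $b\le6L$ the second bound holds for $-2<y<0$ as well.

For the upper bound in (i) we use a cell construction of the type in
\cite{SS}. Divide the region $y>y_1$ into rows of height $a$. Let $q_k$ be $b$
times the increase of $y+\lambda/2y$ across row $k$, so that
$\frac23ba\le q_k\le ba$. Cut the row, whose length is $2\pi/h$, into
$\lfloor q_k/h\rfloor$ equal rectangles, and keep those that lie in the band.
They have sides of order $a$, and number at most $CbM$. Let
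$\tilde\omega=2\pi/|Q|$ on each kept rectangle $Q$ and zero elsewhere, and set
\[
\tilde V=\Bigl(c_0-A_0-b\,v|_{y=0}-\int_0^y\tilde\omega\,dy',\ 0\Bigr).
\]
We choose $0\le c_0<h$ to make the circulation along $y=0$ a multiple of
$2\pi$. On each slice the rectangles miss only a length $O(a)$ of the band,
and each row has flux $q_k+O(h)$ per unit length. Hence
$|\tilde V-V|\le C\sqrt b$.

In $Q$, with center $p$, solve $\nabla^2G=2\pi\delta_p-\tilde\omega$ with
Neumann conditions. By reflection and scaling,
$\nabla G=(z-p)/|z-p|^2+O(1/a)$, where $z=(x,y)$. The field
$\tilde V+\nabla^\perp G$, with $\nabla G=0$ outside the rectangles, has curl
$2\pi\sum_p\delta_p$, so it is the gradient of a phase $\vartheta$. Take
$u=e^{i\vartheta}\prod_p\min(1,\kappa|z-p|)$, cut off between $y=-2$ and
$y=-3$ at negligible cost.

By (\ref{f}), the term $f^2|\tilde V-A|^2$ contributes
$b^2\int_Wy(v-y)^2+o(bLM)$. In each rectangle $|\nabla G|^2$ contributes at
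most $[y_p+o(1)](2\pi L+C)$, the cross term at most
$Ca\sqrt{bL}\le C\sqrt L$, and the core $O(1)$. Moreover
$2\pi\sum_py_p\le b\int y\,\partial_yv+o(bM)$. The mass defect is
$O(bM/\kappa^2)$ and $U=O(bM)$, so (\ref{norm}) is $o(bLM)$. This proves
$F\le F_*+o(bLM)$.

The lower bound rests on an inequality of Jerrard \cite{J}, whose use with a
stream function we take from \cite{AJR}. For each $0<\eta<1$ there are $c,C>0$
such that, for any $w\in H^1$ on an open subset of the plane, any Lipschitz
$\sigma$ of compact support there, and $0<\epsilon<1$,
\begin{multline}
\Bigl|\int\sigma\curl{\rm Im}(\bar w\nabla w)\Bigr|
\le\frac{1+\eta}{|\ln\epsilon|}\int|\sigma|\,e_\epsilon\\
+C\epsilon^c(1+\|\sigma\|_{W^{1,\infty}})^2
\Bigl(1+\int_{{\rm supp}\,\sigma}e_\epsilon\Bigr),
\label{Jer}
\end{multline}
where $e_\epsilon=|\nabla w|^2+(1-|w|^2)^2/2\epsilon^2$.

We need it in the following form. Let $|\phi|\le C$, and let $V'$ be Lipschitz
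with $|\curl V'|\le B\le C/a^2$. Let $\Psi$ vanish outside $W_s$, with
$0\le\Psi\le(1-\eta)Ly$ and $|\nabla\Psi|\le CL/a$. If $\ell$ is the length of
the set of $x$ within unit distance of its support, then
\begin{equation}
\Bigl|\int\Psi\omega_{V'}\Bigr|\le\Bigl(1-\frac\eta2\Bigr)
\int_{{\rm supp}\,\Psi}\!\!e_{V'}
+C_\eta\Bigl(B^2a^2+\frac{\kappa^{-c}}{a^2}\Bigr)\ell .
\label{key}
\end{equation}

To see this, take a partition of unity $\chi_i$ on squares of side $a$. In
each square choose $S$ with $|V'-\nabla S|\le CBa$, and put $w=ue^{-iS}$. Then
$|\nabla w|^2\le(1+\eta/8)|\nabla_{V'}u|^2+C_\eta B^2a^2|u|^2$. Rescale the
square to unit size and apply (\ref{Jer}) with $\eta/8$, $\sigma=\chi_i\Psi$,
and $\epsilon^{-2}=s\kappa^2a^2$. We have $|\ln\epsilon|=L-\frac52\ln L$,
while $f^2\ge s/2$ and $f^2/y\to1$ on $W_s$. The main terms therefore sum to
at most $(1-2\eta/3)\int e_{V'}+C_\eta B^2a^2\ell$. The remainder in
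(\ref{Jer}) is at most $\kappa^{-c}(1+\int e_{V'})$ per square, since
$\epsilon\le\kappa^{-1/3}$ and all other factors are powers of $L$. The same
bound holds for the correction (\ref{id2}) from $\nabla S$ to $V'$, which is
at most $CLB\int|1-|u|^2|$. There are at most $C\ell/a^2$ squares, and
(\ref{key}) follows.

Now let $u$ be a ground state with $b\ge L$. We discard the nonnegative energy
outside $W_s$, and in this paragraph integrate over $W_s$ only. The upper
bound gives $\int e_V\le CbLM$, $\int f^2|j_V|\le C\sqrt{bL}\,M$, and
$\int||\phi|^2-y|=o(M)$. Since $W_s\setminus W_{2s}$ has area $O(sM)$, its
share of $\int f^2|j_V|$ is $o(\sqrt{bL}\,M)$. Put $\Psi=(1-\eta')b\chi\Xi$.
By (\ref{id1}) and (\ref{mis}),
\[
F\ge\int\left[e_V+\nabla^\perp\Psi\cdot j_V+b^2y(v-y)^2\right]-\mathcal R,
\]
where $\mathcal R$ stands for terms $[C\eta'+o(1)]bLM$ with $C$ independent of
$\eta'$. Integration by parts gives
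\[
\int\nabla^\perp\Psi\cdot j_V=b\int\Psi\,\partial_yv-\int\Psi\omega_V ,
\]
and by (\ref{Xi}) the first term on the right is $bL\int y\,\partial_yv$ up to
$\mathcal R$. Let $Z$ be any field with $|Z|+|\nabla Z|\le C\sqrt{bL}$. Then
$e_V=e_{V+Z}+2f^2Z\cdot j_V-|Z|^2|\phi|^2$, and by (\ref{id2}) replacing
$\omega_V$ with $\omega_{V+Z}$ costs $o(bLM)$. We apply (\ref{key}) with
$V'=V+Z$ and $B=Cb$, and then let $\eta'\to0$, to find
\begin{equation}
F\ge F_*+\int\left(2f^2Z\cdot j_V-|Z|^2|\phi|^2\right)-o(bLM).
\end{equation}

The choice $Z=0$ proves the energy formula. The choice
$Z=\pm t\sqrt{bL}\,\nabla^\perp\sigma/y$, with $t$ fixed but arbitrarily
small, gives $\int\nabla^\perp\sigma\cdot j_V=o(\sqrt{bL}\,M)$. Integrating by
parts and passing from $\omega_V$ to $\omega_A$ with (\ref{id2}), we obtain
(\ref{vort}). This completes (i).

We turn to the cores. The quartic part of $F$ bounds their area in $W_{1/10}$
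by $CF/\kappa^2\le C\zeta LM$, which is the upper bound in (ii). For the lower
bound we let constants depend on $\eta$. Now $2y_1\le1-c$, and the band
contains $y_1<y<\tau/2$. A smooth $\sigma\ge0$, built from $y$ and $\tau(x)$
and supported in $\{\frac18<y<\frac58,\ \tau>\frac34\}$, therefore achieves
$\int\sigma\,\partial_yv\ge cM$. Let $Q_z$ be the square of side $a$ centered
at $z\in{\rm supp}\,\sigma$, and
\[
\Gamma(z)=\oint_{\partial Q_z}(j_A+A),\qquad
\mathcal E(z)=\oint_{\partial Q_z}e_A .
\]
Equation (\ref{vort}), applied to the average of $\sigma$ over squares, gives
$\int\sigma\Gamma\,dz\ge cM$. Also $\int\mathcal E\,dz\le CLM/a$.

Interior elliptic estimates on the scale $1/\kappa$ give
$|\nabla_Au|\le C\kappa$ in $W_{1/10}$. So if $|u|\le1/2$ somewhere on
$\partial Q_z$, then $\mathcal E\ge c\kappa$. Such $z$ have measure at most
$CLM/\kappa a$. As $\Gamma^2\le C(1+a\mathcal E)$, they contribute at most
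$CLM/\sqrt{\kappa a}=o(M)$ to $\int\sigma\Gamma$. For all other $z$ the
winding number $\nu(z)$ is defined, and $|\Gamma-2\pi\nu|\le C\mathcal
E/\kappa$. Hence $\int\sigma\nu\,dz\ge cM$, and positive windings occur.

In a local gauge $u$ covers the disc of radius $1/2$ with degree $\nu$, and
its Jacobian is at most $C\kappa^2$. The core area in $Q_z$ is thus at least
$c|\nu|/\kappa^2$. Integrating over $z$ gives a total core area of at least
$cM/\kappa^2a^2\ge c\zeta M$, which proves (ii).

A single vortex costs far less than the error in (i), so (iii) requires a
local argument. Here $b\le6(1-\eta)L$, every slice is thin, and locally
$V=\nabla S$ with $S$ a function of $x$. Also $b\Xi\le(1-\eta)Ly$,
$h\le CL^2/\kappa^2$, and $M\ge c\kappa/L$. Let $I$ be an interval of length
$\ell\ge1$, or the whole circle with $\ell=M$. Denote by $F_I$, $X_I$, $Y_I$,
and $F_I^0$ the integrals of the energy density, $e_V$, $2f^2(V-A)\cdot j_V$,
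and $f^2|V-A|^2$ over the part of the bucket with $x\in I$ and $y>-2$. The
last of these does not depend on $u$. For any state whose density obeys the
upper bound in (\ref{f}), Eq.~(\ref{id1}) gives
\begin{equation}
F_I=F_I^0+X_I+Y_I+O\bigl(\kappa^{-1/2}(\ell+X_I)\bigr).
\label{loc}
\end{equation}

Take $\Psi=b\chi\Xi$. If $I$ is an interval, multiply $\Psi$ by a factor that
falls linearly to zero over the two end pieces of length $1/2$, and assume
that $X\le L^{-2}$ on each of them. By (\ref{mis}) and the Schwarz inequality,
replacing $2f^2(V-A)$ with $\nabla^\perp\Psi$ changes $Y_I$ by at most
$CL(s\ell X_I)^{1/2}+C$. Equation (\ref{key}) with $B=0$ then yields
\begin{equation}
F_I\ge F_I^0+\tfrac14\eta X_I-CL^{-3}\ell-C .
\label{coer}
\end{equation}
The trial state $e^{iS+ic_0x}$, with $0\le c_0<h$ chosen to make it single
valued and cut off below $y=-2$, has $F\le F^0+C\kappa^{-1/2}M$. Over the
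whole circle, therefore, a ground state has $X\le CL^{-3}M$.

Divide the circle into blocks of length between one and two, and call a block
good if $X\le L^{-2}$ on it. At most $CM/L$ of the blocks are bad, out of at
least $M$. Consider a maximal run of bad blocks. In the outer halves of the
two adjacent good blocks choose slices $x_1<x_2$ on which
$\int e_V\,dy\le2L^{-2}$, and let $I=(x_1,x_2)$. Then (\ref{coer}) applies and
$\ell\le2L^2X_I+4$. We show that $X_I\le C$ by erasing all the structure in
$I$.

Write $u=we^{iS}$ on $I$, and put $\tau_1=\tau(x_1)$ and $y_0=\kappa^{-1/2}$.
Let $J=[y_0,\tau_1-C_1/(\kappa\sqrt{\tau_1})]$ if $\tau_1\ge2y_0$, and let $J$
be empty otherwise. For $C_1$ large, (\ref{f}) gives $y/2\le f^2\le2y$ when
$y\in J$ and $|x-x_1|\le1/\kappa$. On the slice $x_1$ the mean of
$(1-|w|^2)^2$ over $J$ is at most $C\kappa^{-1/2}$, and
$\int_J|1-|w|^2||\partial_yw|\,dy\le C\kappa^{-1/4}$. Hence $|w|\to1$
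uniformly on $J$, and $w$ has a phase $\alpha(y)$ there, with value
$\alpha_0\in[-\pi,\pi]$ at the top. Continue $\alpha$ by constants, or set
$\alpha=\alpha_0=0$ if $J$ is empty. From $\int_Jy\alpha'^2\le CL^{-2}$ we get
$(\alpha-\alpha_0)^2\le CL^{-2}\ln(1/y)$ on $J$. Thus on every slice of the
end piece
\begin{equation}
\int f^2\left[\alpha'^2+(\alpha-\alpha_0)^2\right]dy\le CL^{-2}.
\label{alpha}
\end{equation}
Let $\vartheta$ be $\alpha(y)[1-2(x-x_1)]_+$ plus the corresponding term at
$x_2$. For $x\in I$ and $y>-2$ replace $w$ by
\begin{gather*}
\tilde w=\gamma w+(1-\gamma)e^{i\vartheta},\\
\gamma=\max\{1-\kappa(x-x_1),\,1-\kappa(x_2-x),\,-1-y,\,0\}.
\end{gather*}
The new state joins continuously onto the old one, obeys the boundary
condition, and satisfies the upper bound in (\ref{f}).

Where $\gamma=0$ the new $e_V$ is $f^2|\nabla\vartheta|^2$, whose integral is
at most $C$. Where $\gamma>0$ it is at most
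\[
C\left(e_V+f^2|\nabla\vartheta|^2+\kappa^2f^2|w-e^{i\vartheta}|^2\right).
\]
In $y<-1$ these terms integrate to a negligible multiple of $\ell$; for $e_V$,
multiply (\ref{EL}) by $\bar u$ times a squared cutoff. In the strip of width
$1/\kappa$ at $x_1$, the first two terms contribute at most $C$. So does the
third for $y\notin J$, where $\int(f^2+|\phi|^2)\,dy\le C/\kappa$. For
$y\in J$ we bound $|w-e^{i\vartheta}|$ by
\[
|w(x,y)-w(x_1,y)|+|1-|w(x_1,y)||+2|\alpha|/\kappa .
\]
These three pieces contribute at most
$C\int f^2|\partial_xw|^2\le CL^{-2}$, $C\kappa^{-1/2}$, and $C/\kappa$. The
strip at $x_2$ is treated in the same way.

Next consider the new $Y_I$. The two strips have mass $O(1/\kappa)$ and
contribute $o(1)$, and $y<-1$ is again negligible. Where $\gamma=0$ the
current is $\nabla\vartheta$. The constant $\alpha_0$ contributes only
$O(bd)$, because $\int_0^\tau y(v-y)\,dy=0$ and $\int|f^2-y_+|\,dy\le Cd$. By
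(\ref{alpha}), $\alpha-\alpha_0$ contributes $O(b/L)$. Altogether
$\tilde X_I+|\tilde Y_I|\le C+\ell/\kappa$. Equations (\ref{loc}) and
(\ref{coer}) now show that the replacement lowers $F$ by at least
$\frac15\eta X_I-C$.

It changes the mass by at most
$C[\ell(X_I+\tilde X_I)]^{1/2}/\kappa\le CL(1+X_I)/\kappa$. Since $K\le CL^2M$
and $U,X_I\le CL^{-3}M$, the cost (\ref{norm}) of restoring the normalization
is $o(1)(1+X_I)$. A ground state cannot be improved, so $X_I\le C$. Hence
$X\le C$ on every block.

Finally, suppose that $|u|$ stayed away from one at a sequence of points $p$
in $W_\eta$, whose heights tend to $y_*\ge\eta$. The functions
$(\phi e^{-iS})(p+z/\kappa)$ are bounded. By elliptic estimates a subsequence
converges locally in $C^1$ to a solution of
$\nabla^2\Phi=2(|\Phi|^2-y_*)\Phi$ on the plane, with $|\Phi(0)|^2\ne y_*$.
The bound on $X$ gives $\int[|\nabla\Phi|^2+(|\Phi|^2-y_*)^2]<\infty$. Choose
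radii tending to infinity for which the radius times the energy on the circle
tends to zero. The Pohozaev identity on these discs gives
$\int(|\Phi|^2-y_*)^2=0$ \cite{BMR}, a contradiction. This proves (iii).

The shape of the bucket enters the core fraction and the critical speed through
$m(h)=\frac12\int\tau_+^2\,d\theta$. Normalization reads $g=\Omega^2h^2m(h)$,
so that
\begin{equation}
\zeta=2\sqrt{m(h)/g}.
\end{equation}
For the circle $m=\pi$, and $\zeta$ is independent of $\Omega$, as found in
\cite{FB}. For every other shape $m$ increases strictly with $h$, and $\zeta$
decreases with $\Omega$. Suppose that the wall reaches $r=1$ at finitely many
angles, with $1-R\simeq c_j|\theta-\theta_j|^p$ for an even integer $p$. Then
\[
m\simeq m_ph^{1/p},\qquad m_p=\frac{2p^2}{(p+1)(2p+1)}\sum_jc_j^{-1/p},
\]
and $\zeta\propto\Omega^{-1/(2p+1)}$. By (ii), the cores then occupy a falling
fraction of the fluid, following this power up to a logarithm.

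The threshold $b=6L$ is, to leading order and for any shape,
\begin{equation}
\Omega h^2\simeq3\ln(h/\xi)\simeq\tfrac34\ln\Omega .
\end{equation}
For the circle this gives the known $\Omega_c\simeq4g/(3\pi\ln g)$. For
contact of order $p$ it gives
\begin{equation}
\Omega_c\simeq\Bigl(\frac g{m_p}\Bigr)^{\frac{2p}{2p-1}}
\Bigl(\frac{3p\ln g}{4p-2}\Bigr)^{-\frac{2p+1}{2p-1}} .
\end{equation}
As $b$ is a negative power of $\Omega$ and $L$ varies only logarithmically,
(ii) applies at any fixed factor below $\Omega_c$ and (iii) at any fixed
factor above. For an ellipse with semiaxes $1$ and $\beta<1$ the theorem
covers $g^{1/2}\ll\Omega\ll g^3$, and
\begin{equation}
\Omega_c\simeq\left[\frac{15\sqrt{1-\beta^2}}{16\sqrt2\,\beta}\,g\right]^{4/3}
(\ln g)^{-5/3}.
\end{equation}
Near threshold (\ref{root}) gives an increase of $v$ across the band of
$\frac89(\tau-2y_1)_+$. The total vorticity of the limiting profile thus
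vanishes as $(1-\Omega/\Omega_c)^{1+1/p}$, and linearly for the circle.

Because the theorem is uniform in the wall, it also determines how round a
bucket must be to support a giant vortex, meaning a closed ring of fluid with
no vortices in its bulk. Let $R^2=1-2\delta\sin^2(k\theta/2)$, with $k$ a
fixed positive integer and $\delta\ll1$. The ring is closed while $h>\delta$.
In this range $m=\pi(1-\delta/h+3\delta^2/8h^2)$, so $b=2h\sqrt{g/m}$
increases with $h$, and $L\simeq\frac14\ln g$ when $b\ge1$. The smallest $b$
of a closed ring is therefore $2\delta\sqrt{8g/3\pi}$. It lies below $6L$ when
$\delta$ is less than
\begin{equation}
\delta_*\simeq\frac{3\sqrt3}4\,\xi_0\ln\frac1{\xi_0},
\end{equation}
where $\xi_0=(\pi/2g)^{1/2}$ is the healing length at rest. For
$\delta\le(1-\eta)\delta_*$ a giant vortex exists in a window of speeds. For
$\delta\ge(1+\eta)\delta_*$ the ring tears while it still contains vortices.
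For a radius of $500\,\xi_0$ this leading-order formula puts the tolerance at
about $1.6\%$ of the radius.

We have considered only straight vortices at zero temperature, and have not
treated harmonic traps. The core fraction is fixed only to within a logarithm,
and (iii) does not exclude zeros in the dilute edge of the cloud. A wall with
corners needs a separate analysis, since the fluid in a corner is not a thin
layer and its slices do not decouple.

\end{document}
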